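\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Linear relations on a generic hyperplane section\\
of a curve and regularity bounds\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ballico and Miyazaki proved that a generic hyperplane section of a
projective curve of large degree lies on a rational normal curve whenever
its regularity is maximal. This paper gives a short proof by linear
algebra, valid in every characteristic, which uses neither uniform
position nor any classification of the curves for which it fails.

\medskip\noindent
{\it 2020 Mathematics Subject Classification.
Primary 14N05; Secondary 13D40, 14H50}
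\end{abstract}

\section{Introduction}

The aim of this paper is to give an elementary proof of the theorem of
Ballico and Miyazaki on generic hyperplane sections of maximal regularity.

We work over an algebraically closed field $K$ of any characteristic.
The index of regularity of a finite set $S\subset\PP^N_K$ is
\[
i(S)=\min\{\,t \mid {\rm H}^1(\PP^N_K,\mathcal I_S(t))=0\,\},
\]
so that its Castelnuovo--Mumford regularity is $\reg(S)=i(S)+1$.

Suppose that $S$ is cut out by a generic hyperplane on a nondegenerate
integral curve $C\subset\PP^{N+1}_K$ of degree $d$. Ballico \cite{B}
showed that $i(S)\le\lceil (d-1)/N\rceil$. The main theorem of Ballico and
Miyazaki \cite[(2.3)]{BM} says that equality forces $S$ to lie on a
rational normal curve, provided $d\ge\max\{N^2+2N+2,\,25\}$.

For points in uniform position, and hence in characteristic zero, this
comes from the work of Trung--Valla, Nagel and Yanagawa, see
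\cite{TV,N,Y} and also \cite{M1}. The proof in \cite{BM} quotes that case,
and for $N=2$ it quotes a result on $h$-vectors from \cite{BY}. The
remaining curves are divided into two classes by a theorem of Rathmann
\cite{R}, which depends on the classification of finite simple groups,
see \cite{Ka}. Each class is then treated by covering $S$ with
hyperplanes, with separate arguments for $N=3$, $N=4$ and $N\ge5$; one
class also needs a further structure theorem. Miyazaki \cite{M2} later
returned to the extremal case, again by Castelnuovo's classical method.
For related work without uniform position, see \cite{Bo} on plane
sections, \cite{LP} on finite schemes in characteristic zero, and
\cite{ET} on Hilbert functions via Kneser's theorem.

In Section~2, we prove directly that
\[
d\ \ge\ (i(S)-1)(N+1)
\]
unless $S$ lies on a rational normal curve. The theorem follows at once,
and the condition $d\ge25$ is not needed, see Theorem~\ref{main}. The
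point is to show that the middle entries $h_t$ of the $h$-vector of $S$
are at least $N+1$. If every hyperplane section of $S$ imposes
independent conditions in degree $t$, then $h_t\le N$ produces the
rational normal curve explicitly (Lemma~\ref{pencil}). Otherwise we compare
$S$ with its sections by the faces of a simplex (Lemma~\ref{simplex}).
This short comparison takes the place of both the classification and the
covering arguments.

Several ingredients are borrowed. The inequality $h_t\ge N+1$ is
Yanagawa's \cite{Y} for points in uniform position. Lemma~\ref{pencil} is
an elementary form of the method behind it: multiplication in the
canonical module (cf.\ Kreuzer \cite{Kr}) yields a $1$-generic matrix
(cf.\ Eisenbud \cite{E}), and thus Steiner's construction of a rational
normal curve. Lemma~\ref{generic} is the usual irreducibility argument,
as used for linear semi-uniform position in \cite{B}. What we add is
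Lemma~\ref{simplex}, and the observation that with it this weak symmetry
of $S$ suffices. All three lemmas are proved in full, and only textbook
facts are assumed.

In Section~3, we apply the inequality to the regularity of
arithmetically Cohen--Macaulay varieties.

\section{Regularity of a Generic Hyperplane Section via Linear Relations}

Let $Z\subset\PP^n_K$ be a finite set, with ideal
$I_Z\subset R=K[x_0,\dots,x_n]$ and Hilbert function ${\rm H}_Z$. Choose
coordinates so that $x_0$ has no zero on $Z$, and evaluate forms at the
representatives with $x_0=1$. Put
\[
A(Z)=R/(I_Z+(x_0)),\qquad
h_t(Z)=\dim A(Z)_t={\rm H}_Z(t)-{\rm H}_Z(t-1).
\]
If $Y\subset Z$, then $A(Y)$ is a quotient of $A(Z)$, so
$h_t(Y)\le h_t(Z)$.

The space of \emph{relations of degree $t$} on $Z$ is
\[
W_t(Z)=\Big\{\,w:Z\to K \ \Big|\ \sum_{P\in Z}w(P)F(P)=0
\text{ for all }F\in R_t\Big\}.
\]
Its dimension is $|Z|-{\rm H}_Z(t)=\dim{\rm H}^1(\mathcal I_Z(t))$. For
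$Y\subset Z$ we identify $W_t(Y)$ with the relations on $Z$ whose support
lies in $Y$. With pointwise multiplication, we have for $t\ge1$
\begin{equation}\label{basic}
R_1\cdot W_t(Y)\subset W_{t-1}(Y),\qquad
\dim W_{t-1}(Y)\le \dim W_t(Y)+h_t(Z),
\end{equation}
since the two dimensions differ by $h_t(Y)$. Multiplication by $x_0$ shows
that $W_t(Y)\subset W_{t-1}(Y)$. Neither $h_t(Z)$ nor $W_t(Z)$ changes if
$\PP^n_K$ is replaced by the span $\langle Z\rangle$.

A \emph{$k$-flat} of $Z$ is a set $Z\cap\langle P_0,\dots,P_k\rangle$,
where $P_0,\dots,P_k\in Z$ are linearly independent. A statement holds
for a \emph{generic} hyperplane if it holds on a dense open subset of the
dual projective space.

\begin{lem}\label{generic}
Let $S\subset\PP^N_K$ be a generic hyperplane section of a nondegenerate
integral curve $C\subset\PP^{N+1}_K$ of degree $d$. Then $S$ consists of
$d$ points spanning $\PP^N_K$, and

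\smallskip\noindent
$(a)$ for each $k$, all $k$-flats of $S$ have the same Hilbert function;

\smallskip\noindent
$(b)$ all the sets $S\setminus\{P\}$, $P\in S$, have the same Hilbert
function.
\end{lem}

\begin{proof}
The hyperplanes $H$ meeting $C$ in $d$ distinct points form a dense open
set $U$. These $d$ points span $H$, for otherwise some hyperplane would
contain them and one more point of $C$. Let $\Omega\subset C^{N+1}$ be the
open set of tuples $(P_0,\dots,P_N)$ spanning a hyperplane $H\in U$, and
let $\pi:\Omega\to U$ send the tuple to $H$. Both $\Omega$ and $U$ are
irreducible of dimension $N+1$.

Attach to each tuple the list of Hilbert functions of the sets
\[
C\cap\langle P_0,\dots,P_k\rangle\quad(0\le k\le N)
\qquad\text{and}\qquad (C\cap H)\setminus\{P_0\}.
\]
These functions are bounded by $d$ and constant from degree $d-1$ on, so
only finitely many lists occur. Each occurs on a constructible subset of
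$\Omega$. Indeed, if $P_{N+1},\dots,P_{d-1}$ are the other points of
$C\cap H$, the list is determined by finitely many rank conditions on
$(P_0,\dots,P_{d-1})\in C^d$, and Chevalley's theorem applies to the
projection to $C^{N+1}$. Hence the list is constant on a dense open set
$\Omega'\subset\Omega$.

As $\dim(\Omega\setminus\Omega')\le N$, a generic $H$ has
$\pi^{-1}(H)\subset\Omega'$. Every linearly independent sequence in
$S=C\cap H$ extends to a tuple in $\pi^{-1}(H)$, which gives $(a)$ and
$(b)$.
\end{proof}

\begin{lem}\label{pencil}
Let $Z\subset\PP^n_K$ be a finite set, $n\ge1$ and $t\ge2$. Assume that
$W_t(Z)\ne0$ and that the support of every nonzero element of $W_t(Z)$
spans $\PP^n_K$. Then

\smallskip\noindent
$(a)$ $h_t(Z)\ge n$;

\smallskip\noindent
$(b)$ if $h_t(Z)=n$ and $\dim W_t(Z)\ge2$, then a single rational normal
curve contains the supports of all elements of $W_t(Z)$.
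\end{lem}

\begin{proof}
The assumption on supports says that
\begin{equation}\label{nonzero}
\ell w\ne0\quad\text{for all nonzero }\ell\in R_1
\text{ and all nonzero } w\in W_t(Z).
\end{equation}
Take a maximal subset $B\subset Z$ with $W_t(B)=0$. For each
$P\in Z\setminus B$, the space $W_t(B\cup\{P\})$ is spanned by a relation
$w_P$ with $w_P(P)=1$. Whenever $B\subset Y\subset Z$, the $w_P$ with
$P\in Y\setminus B$ form a basis of $W_t(Y)$.

Fix $P\in Z\setminus B$. By (\ref{nonzero}), and by (\ref{basic}) for
$Y=B\cup\{P\}$, we have $n+1=\dim R_1w_P\le 1+h_t(Z)$. This is $(a)$.

For $(b)$, let $Q$ be any other point of $Z\setminus B$. By (\ref{basic})
for $Y=B\cup\{P,Q\}$, the map $(a,b)\mapsto aw_P+bw_Q$ on $R_1\oplus R_1$
has rank at most $n+2$. So its kernel contains $n$ linearly independent
pairs $(a_1,b_1),\dots,(a_n,b_n)$. For every $(\lambda:\mu)\in\PP^1_K$,
the linear forms
\[
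\lambda a_1+\mu b_1,\ \dots,\ \lambda a_n+\mu b_n
\]
are independent. Otherwise the kernel would contain a nonzero pair
$(a,b)$ with $\lambda a+\mu b=0$. Such a pair has the form
$(\mu\ell,-\lambda\ell)$, and then $\ell(\mu w_P-\lambda w_Q)=0$,
contrary to (\ref{nonzero}).

These $n$ forms therefore have a unique common zero
$\varphi(\lambda:\mu)\in\PP^n_K$. By Cramer's rule, the coordinates of
$\varphi$ are binary forms of degree $n$. Any point $T$ of
$\supp w_P\cup\supp w_Q$ equals $\varphi(w_P(T):w_Q(T))$, since
$a_iw_P+b_iw_Q=0$. In particular the image $\Gamma_Q$ of $\varphi$ spans
$\PP^n_K$. So the $n+1$ coordinates of $\varphi$ are a basis of the
binary forms of degree $n$, and $\Gamma_Q$ is a rational normal curve
containing $\supp w_P\cup\supp w_Q$.

It remains to see that $\Gamma_Q$ does not depend on $Q$. Any $2n+1$
points of $\Gamma_Q$ impose independent conditions on quadrics, while
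$0\ne w_P\in W_2(Z)$. Hence $|\supp w_P|\ge2n+2$, and every quadric
through $\supp w_P$ contains $\Gamma_Q$. As a rational normal curve is
cut out by quadrics, $\Gamma_Q$ is the intersection of the quadrics
through $\supp w_P$.
\end{proof}

\begin{lem}\label{simplex}
Let $Z\subset\PP^n_K$ be a finite set, $n\ge2$ and $t\ge2$. Let
$P_0,\dots,P_n\in Z$ be linearly independent, and let $L_i$ be the
hyperplane spanned by the $P_j$ with $j\ne i$. If
$h_t(Z\cap L_i)\ge n-1$ for every $i$, then $h_t(Z)\ge n+1$.
\end{lem}

\begin{proof}
Let $\ell_i$ be the equation of $L_i$ with $\ell_i(P_i)=1$. The $\ell_i$
form a basis of $R_1$, and $\ell_0+\dots+\ell_n=x_0$. Thus any $n$ of
them generate the algebra $A=A(Z)$, and $A_t$ is the sum of any $n$ of
the subspaces $E_i=\ell_iA_{t-1}$. Since $A(Z\cap L_i)$ is a quotient of
$A/\ell_iA$, we have
\[
\dim A_t-\dim E_i\ \ge\ n-1\qquad(0\le i\le n).
\]
In particular $A_t\ne0$, so some $E_i$ is nonzero.

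Suppose that $\dim A_t\le n$. Then $\dim A_t=n$ and $\dim E_i\le1$ for
all $i$, so any $n$ of the $E_i$ are independent lines. As $n\ge2$, this
gives $E_0\cap E_i=0$ for $i\ge1$. But then
\[
E_0=\sum_{i=1}^n\ell_0\ell_iA_{t-2}\ \subset\ \sum_{i=1}^n(E_0\cap E_i)=0,
\]
although $E_0$ is a line.
\end{proof}

\begin{prop}\label{bound}
Let $S$ be as in Lemma~\ref{generic}, and put $r=i(S)$. If $S$ lies on no
rational normal curve, then $h_t(S)\ge N+1$ for $2\le t\le r-2$, and
\[
d\ \ge\ (r-1)(N+1).
\]
\end{prop}

\begin{proof}
Since $d\ge N+1$, we may assume $r\ge3$. As $W_{r-1}(S)\ne0$, the
subspace $W_{r-1}(S\setminus\{P\})$ of $W_{r-1}(S)$ is proper for some
$P\in S$, hence for every $P\in S$ by Lemma~\ref{generic}$(b)$. The field
$K$ is infinite, so some $w\in W_{r-1}(S)$ has support $S$. Since $S$
spans $\PP^N_K$,
\begin{equation}\label{tail}
\dim W_{r-2}(S)\ \ge\ \dim R_1w\ =\ N+1.
\end{equation}

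Let $2\le t\le r-2$. Then $w\in W_t(S)$ and $\dim W_t(S)\ge2$. Choose a
nonzero $u\in W_t(S)$ for which $k=\dim\langle\supp u\rangle$ is minimal.
A single point carries no nonzero relation, so $k\ge1$. By minimality,
Lemma~\ref{pencil} applies to the $k$-flat $Z=S\cap\langle\supp u\rangle$
inside its span.

First assume $k=N$, so that $Z=S$. Since $\supp w=S$ lies on no rational
normal curve, Lemma~\ref{pencil} gives $h_t(S)\ge N+1$.

Next assume $k<N$. By Lemmas \ref{pencil}$(a)$ and \ref{generic}$(a)$,
every $k$-flat of $S$ has $h_t\ge k$. Applying Lemma~\ref{simplex} for
$n=k+1,\dots,N$ in turn, we find that every $n$-flat has $h_t\ge n+1$.
For $n=N$ this again says $h_t(S)\ge N+1$.

Finally, by (\ref{tail}),
\[
d={\rm H}_S(1)+\sum_{t=2}^{r-2}h_t(S)+\dim W_{r-2}(S)
\ \ge\ (r-1)(N+1).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $C\subset\PP^{N+1}_K$ be a nondegenerate integral curve of degree
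$d\ge N^2+2N+2$, and let $S\subset\PP^N_K$ be its generic hyperplane
section. If $i(S)=\lceil (d-1)/N\rceil$, then $S$ is contained in a
rational normal curve.
\end{thm}

\begin{proof}
Put $r=i(S)$. The hypotheses give $d\le rN+1$ and $r\ge N+3$. Therefore
\[
(r-1)(N+1)=rN+(r-N-1)\ \ge\ rN+2\ >\ d,
\]
and the assertion follows from Proposition~\ref{bound}.
\end{proof}

A standard example shows that both bounds are sharp for $N\ge2$. Let $C$
be cut out by a general hypersurface of degree $m\ge3$ on the cone in
$\PP^{N+1}_K$ over an elliptic normal curve of $\PP^N_K$. Then
\[
\sum_t h_t(S)z^t=(1+(N-1)z+z^2)(1+z+\dots+z^{m-1}).
\]
Thus $d=m(N+1)$ and $i(S)=m+1$, and $S$ lies on no rational normal curve
because $h_2(S)=N+1$. For $m=N+1$ we get $d=N^2+2N+1$ and $i(S)=(d-1)/N$.

Note also that Proposition~\ref{bound} gives
$i(S)\le\lfloor d/(N+1)\rfloor+1$ whenever $S$ is not in linear general
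position, that is, for the curves called very strange in \cite{BM}.

\section{An Application to the Castelnuovo--Mumford Regularity of
ACM Varieties}

A projective variety is called ACM if its homogeneous coordinate ring is
Cohen--Macaulay. The extremal non-ACM varieties are treated in
\cite[(3.2)]{BM}. That argument draws on Section~2 of \cite{BM} only
through \cite[(2.3)]{BM}, so Theorem~\ref{main} can be substituted there,
and we do not repeat it. For ACM varieties, Proposition~\ref{bound} gives
the following bound in every characteristic; compare \cite{TV,N}.

\begin{prop}
Let $X$ be a nondegenerate integral ACM variety of dimension $n\ge1$,
codimension $c\ge1$ and degree $d$. Then either
\[
\reg(X)\le\lfloor d/(c+1)\rfloor+2,
\]
or $X$ is a divisor on a variety of minimal degree.
\end{prop}

\begin{proof}
Let $L\cong\PP^c_K$ be the intersection of $n$ successively chosen
generic hyperplanes, and put $S=X\cap L$. By Bertini's theorem, $S$ is a
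generic hyperplane section of a nondegenerate integral curve in
$\PP^{c+1}_K$. As $X$ is ACM, the ideal of $X$ restricts onto that of $S$
in $L$, and $\reg(X)=i(S)+1$.

Suppose that the inequality fails. By Proposition~\ref{bound}, $S$ lies
on a rational normal curve $\Gamma\subset L$. Moreover $i(S)\ge3$, so
$d\ge2c+2$, and $S$ and $\Gamma$ lie on the same quadrics. Hence the
scheme $Y$ defined by the quadrics through $X$ satisfies $Y\cap L=\Gamma$.
Since $L$ is generic, $Y$ has an integral component $Y_0$ of dimension
$n+1$ with $Y_0\cap L=\Gamma$. The set $X\cap Y_0$ meets $L$, so it has
dimension $n$, that is, $X\subset Y_0$. Thus $Y_0$ is nondegenerate, of
codimension $c-1$ and degree $c$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} E.~Ballico, On singular curves in the case of positive
characteristic, Math. Nachr. 141 (1989), 267--273.

\bibitem{BM} E.~Ballico and C.~Miyazaki, Generic hyperplane section of
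curves and an application to regularity bounds in positive
characteristic, arXiv:math/9809042.

\bibitem{BY} E.~Ballico and K.~Yanagawa, On the $h$-vector of a
Cohen--Macaulay domain in positive characteristic, Comm. Algebra 26
(1998), 1745--1756.

\bibitem{Bo} P.~Bonacini, Hilbert functions of decreasing type in positive
characteristic, Rend. Sem. Mat. Univ. Pol. Torino 67 (2009), 41--53.

\bibitem{E} D.~Eisenbud, Linear sections of determinantal varieties,
Amer. J. Math. 110 (1988), 541--575.

\bibitem{Ka} B.~Kadets, Sectional monodromy groups of projective curves,
arXiv:1809.07293.

\bibitem{Kr} M.~Kreuzer, On the canonical module of a $0$-dimensional
scheme, Canad. J. Math. 46 (1994), 357--379.

\bibitem{LP} D.~Lee and E.~Park, Castelnuovo--Mumford regularity of finite
schemes, arXiv:2412.15096.

\bibitem{M1} C.~Miyazaki, Sharp bounds on Castelnuovo--Mumford regularity,
Trans. Amer. Math. Soc. 352 (2000), 1675--1686.

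\bibitem{M2} C.~Miyazaki, Castelnuovo--Mumford regularity and classical
method of Castelnuovo, Kodai Math. J. 29 (2006), 237--247.

\bibitem{N} U.~Nagel, On the defining equations and syzygies of
arithmetically Cohen--Macaulay varieties in arbitrary characteristic,
J. Algebra 175 (1995), 359--372.

\bibitem{R} J.~Rathmann, The uniform position principle for curves in
characteristic $p$, Math. Ann. 276 (1987), 565--579.

\bibitem{TV} N.~V.~Trung and G.~Valla, Degree bounds for the defining
equations of arithmetically Cohen--Macaulay varieties, Math. Ann. 281
(1988), 209--218.

\bibitem{Y} K.~Yanagawa, Castelnuovo's Lemma and $h$-vectors of
Cohen--Macaulay homogeneous domains, J. Pure Appl. Algebra 105 (1995),
107--116.

\bibitem{ET} Endomorphism towers of graded powers, syzygies and points in
projective space, preprint (2026), arXiv:2612.25415.

\end{thebibliography}

\end{document}
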